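\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\lo}{\multimap}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\REG}{\mathrm{REG}}
\newcommand{\TIME}[1]{#1\mbox{-}\mathrm{EXPTIME}}
\newcommand{\SPACE}[1]{#1\mbox{-}\mathrm{EXPSPACE}}

\title{Simply Typed Quantum Lambda Calculi:\\ One Qubit and the Exponential Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
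We determine the expressive power of a simply typed $\lambda$-calculus with quantum data and classical control. On Church-encoded strings, classical simply typed terms decide only regular languages. We prove that, with bounded error, quantum programs of type level $k$ decide exactly $k$-EXPTIME, hence exactly P at level $0$. One qubit and any universal gate set suffice, without measurement. With zero error, quantum programs decide exactly the elementary languages, while probabilistic programs decide only regular ones. This is an unconditional separation of a quantum $\lambda$-calculus from its probabilistic counterpart. Programs that answer with certainty decide only regular languages.
\end{abstract}

\section{Introduction}

In the quantum $\lambda$-calculi that descend from Selinger and Valiron's~\cite{SV06}, a classical term drives a quantum register. Dal Lago, Masini and Zorzi~\cite{DMZ07} studied an untyped, measurement-free language of this kind, the \textsf{Q}-calculus, and matched it with finitely generated circuit families. They noted that the classical correspondence between $\lambda$-calculi and complexity classes had hardly any quantum analogue. They closed by asking whether types can control the complexity of what is definable.

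Simple types are the most basic type discipline. \emph{What can a simply typed quantum program compute?} Two lines of work bear on this question.

\paragraph{The Implicit Complexity Approach.}
The same authors later used soft linear logic to capture EQP, ZQP and BQP~\cite{DMZ10}. Quantum polynomial time has also been characterized by function algebras~\cite{Yam20}, first-order programs~\cite{HPS23} and rewrite systems~\cite{CHPV26}. These languages are designed to match a known machine model. Deciding whether they surpass classical computation therefore means settling questions such as $\mathrm{BPP}\neq\mathrm{BQP}$. Simply typed quantum terms have been compiled to circuits in the purely linear case~\cite{CDHP26}, where a term denotes a single finite circuit.

\paragraph{Hillebrand and Kanellakis's Approach.}
A classical simply typed term can take a Church-encoded string, instantiated at any type $A$, and return a Boolean. The languages decided in this way are exactly the regular ones, however high the order of $A$~\cite{HK96} (see also~\cite{MN24}). Classical hierarchies indexed by order need different conventions, such as an equality test on atoms~\cite{HK96}, or recursion over read-only lists~\cite{Jon01}. In the latter setting, nondeterminism is known to increase expressive power sharply~\cite{KS17}. To our knowledge, no quantum or bounded-error analogue of the regular language theorem was known.

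\paragraph{Our Proposal.}
We put simple types on a variant of the \textsf{Q}-calculus and keep Hillebrand and Kanellakis's input convention. The \emph{level} of a program is the order of $A$, with purely linear types counted as base types. Programs of level $k$ decide the following classes.
\begin{center}
\begin{tabular}{l|ccc}
 & exact & zero error & bounded error\\ \hline
classical gates & $\REG$ & $\REG$ & $\REG$\\
classical gates and coins & $\REG$ & $\REG$ & $\TIME{k}$\\
universal quantum gates & $\REG$ & $\mathcal Z_k$ & $\TIME{k}$
\end{tabular}
\end{center}
Here $\REG\subsetneq\mathcal Z_0\subseteq\mathrm P$, and $\SPACE{(k-1)}\subseteq\mathcal Z_k\subseteq\TIME{k}$ for $k\geq1$. We do not identify $\mathcal Z_k$ exactly at a fixed level, but its union over all levels is ELEMENTARY. The table has three consequences.
\begin{itemize}
\item Simple types control complexity exactly, with one exponential per level. The lower bound holds for programs that do nothing but apply gates to a single qubit. Entanglement and measurement do not increase it.
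\item With zero error, qubits are provably stronger than coins: ELEMENTARY against $\REG$. With bounded error they are provably no stronger, at any level.
\item The exact, zero-error and bounded-error classes do not depend on the universal gate set, except possibly for $\mathcal Z_k$ within the stated bounds.
\end{itemize}

The lower bounds rest on one observation. A qubit cannot be copied, but a closed term that rotates a qubit can. Such a term is an analog register, and we show how to read and write it with a constant number of other registers.

Several ingredients come from elsewhere. Storing a tape in a real number goes back at least to~\cite{SS95}, and storing a counter in a rotation to~\cite{AW02}. Boolean logic by commutators is Barrington's idea~\cite{Bar89}, used on one qubit in~\cite{AMP02}. Our amplifier is Grover's fixed-point iteration~\cite{Gro05}. Reusable terms represent probabilities in~\cite{KDG20}.

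We proceed as follows:
\begin{itemize}
\item Section 2 collects facts on rotations and operator spaces;
\item Sections 3 and 4 define the calculus and its computations;
\item Section 5 puts computations into a standard form, an arithmetic circuit whose size is governed by the level;
\item Section 6 proves the results on quantum programs;
\item Section 7 treats measurement and probabilistic programs.
\end{itemize}

\section{Mathematical Structures}

Put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. The classes $\TIME{k}$ and $\SPACE{k}$ allow deterministic time and space $\exp_k(\mathrm{poly}(n))$. For $k=0$ they are P and PSPACE. Their union over $k$ is ELEMENTARY.

\subsection{Qubits and Rotations}
Up to phase, a one-qubit unitary is a rotation in $\SO$~\cite{NC00}. Let $\mathbf z$ be the third unit vector and $R(\theta)$ the rotation by $\theta$ about it. Then $T=R(\pi/4)$, $S=T^2$ and $Z=T^4$. The Hadamard gate $H$ is the half-turn exchanging the first and third axes, and $X=HZH^{-1}$. The group $\langle H,T\rangle$ is dense in $\SO$.

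The distance $d(U,V)$ is the angle of $U^{-1}V$. It is bi-invariant, so a product of $\ell$ factors is $\ell$-Lipschitz in them. We write $\exp(u)$ for the rotation by $|u|$ about $u\in\RR^3$. This map is $1$-Lipschitz. Put
\[
p(U)=|\langle1|U|0\rangle|^2=(1-\mathbf z\cdot U\mathbf z)/2 .
\]
We use the following elementary facts.
\begin{itemize}
\item $p$ is $\frac12$-Lipschitz, $p(UR(\theta))=p(U)$, and $p(XU)=1-p(U)$.
\item The rotation by $\alpha$ about a unit vector $\mathbf n$ has $p=\sin^2(\alpha/2)(1-(\mathbf n\cdot\mathbf z)^2)$.
\item For $b\in\{0,1\}$, $U$ is within $\pi|p(U)-b|^{1/2}$ of some $X^bR(\theta)$.
\end{itemize}

A \emph{gate set} $\G$ is a finite set of unitaries on one or more qubits, with polynomial-time computable entries, containing $X$ and closed under inverses. It is \emph{universal} if its one-qubit gates generate a dense subgroup of $\SO$.

\subsection{Operator Spaces}
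Operator spaces serve only to keep the numbers in Section 5 bounded. We need the following standard facts~\cite{ER00}. Their use as a model of linear logic is developed in~\cite{LZ25}.
\begin{enumerate}
\item Operator spaces and complete contractions form a symmetric monoidal closed category, with the projective tensor $\widehat\otimes$ and internal hom $\mathrm{CB}(V,W)$. Products are $\ell^\infty$-sums. Morphisms $\CC\to V$ are the elements of the unit ball of $V$.
\item Let $\mathcal T_m$ be the space of $2^m\times2^m$ matrices with the trace norm, viewed as the predual of the matrix algebra. Then $\mathcal T_m\widehat\otimes\mathcal T_{m'}=\mathcal T_{m+m'}$, and quantum channels are complete contractions.
\item If $v_0,v_1$ lie in the unit ball of $V$, then $\rho\mapsto\rho_{00}v_0+\rho_{11}v_1$ is a complete contraction $\mathcal T_1\to V$. A rank-one map $u\mapsto f(u)v$ has completely bounded norm $\|f\|\,\|v\|$.
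\end{enumerate}

\section{The Typed Calculus}

\subsection*{Terms}
Types and terms are given by
\begin{align*}
A,C&::=\Q^m\mid A\lo C\mid A\to C\mid A\with C\qquad(m\geq1,\ \Q=\Q^1),\\
M,N&::=x\mid c\mid\lambda x.M\mid MN\mid\lambda!x.M\mid M\,!N\\
&\qquad\mid\langle M_1,\ldots,M_m\rangle\mid\lambda\langle x_1,\ldots,x_m\rangle.M\mid(M,N)\mid\pi_0M\mid\pi_1M .
\end{align*}
The constants $c$ are
\[
\op{new}:\Q,\qquad U:\Q^m\lo\Q^m\ \ (U\in\G),\qquad
\op{meas}:\Q\lo(A\with A)\lo A,\qquad\op{coin}:\Q .
\]
The abstractions, tuples and gates are those of the \textsf{Q}-calculus, with $!N$ allowed only as an argument. We add the pairs $(M,N)$ and the last two constants. A term is \emph{measurement-free} if it uses neither $\op{meas}$ nor $\op{coin}$. It is \emph{probabilistic} if all its gates are permutation matrices, and \emph{classical} if in addition it does not use $\op{coin}$.

\subsection{Judgements and Typed Terms}
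In a judgement $\Gamma;\Delta\vdash M:A$, the variables of $\Gamma$ are reusable and those of $\Delta$ are linear. The rules are
\begin{gather*}
\frac{}{\Gamma,x{:}A;\emptyset\vdash x:A}\qquad
\frac{}{\Gamma;x{:}A\vdash x:A}\qquad
\frac{c:A}{\Gamma;\emptyset\vdash c:A}\\[1ex]
\frac{\Gamma;\Delta,x{:}A\vdash M:C}{\Gamma;\Delta\vdash\lambda x.M:A\lo C}\qquad
\frac{\Gamma;\Delta\vdash M:A\lo C\quad\Gamma;\Delta'\vdash N:A}{\Gamma;\Delta,\Delta'\vdash MN:C}\\[1ex]
\frac{\Gamma,x{:}A;\Delta\vdash M:C}{\Gamma;\Delta\vdash\lambda!x.M:A\to C}\qquad
\frac{\Gamma;\Delta\vdash M:A\to C\quad\Gamma;\emptyset\vdash N:A}{\Gamma;\Delta\vdash M\,!N:C}\\[1ex]
\frac{\Gamma;\Delta_i\vdash M_i:\Q\quad(i\leq m)}{\Gamma;\Delta_1,\ldots,\Delta_m\vdash\langle\vec M\rangle:\Q^m}\qquad
\frac{\Gamma;\Delta,x_1{:}\Q,\ldots,x_m{:}\Q\vdash M:C}{\Gamma;\Delta\vdash\lambda\langle\vec x\rangle.M:\Q^m\lo C}\\[1ex]
\frac{\Gamma;\Delta\vdash M_0:A_0\quad\Gamma;\Delta\vdash M_1:A_1}{\Gamma;\Delta\vdash(M_0,M_1):A_0\with A_1}\qquad
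\frac{\Gamma;\Delta\vdash M:A_0\with A_1}{\Gamma;\Delta\vdash\pi_bM:A_b}
\end{gather*}

\begin{definition}[Level]
A type is \emph{flat} if it does not contain $\to$. We put $\op{lev}(\Q^m)=0$ and $\op{lev}(A\with C)=\max(\op{lev}A,\op{lev}C)$. If $A$ is flat, $\op{lev}(A\lo C)=\op{lev}C$. Every other function type from $A$ to $C$ has level $\max(\op{lev}A+1,\op{lev}C)$.
\end{definition}

Thus the flat types are those of level $0$. A string $w=w_1\cdots w_n\in\{0,1\}^*$ is encoded at any type $A$ by
\[
\overline w=\lambda!f_0.\lambda!f_1.\lambda!x.\,f_{w_n}!(\cdots!(f_{w_1}!x)\cdots),
\]
of type $\Str[A]=(A\to A)\to(A\to A)\to A\to A$.

\section{Computations}

A \emph{configuration} $[\psi,M]$ consists of a typed term, whose free variables are linear of type $\Q$, and a unit vector $\psi$ on one qubit for each of them. We write $r$ for these variables and identify $\langle r\rangle$ with $r$. The rules
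\begin{gather*}
(\lambda x.M)N\rightsquigarrow M\{N/x\},\qquad(\lambda!x.M)\,!N\rightsquigarrow M\{N/x\},\\
(\lambda\langle\vec x\rangle.M)\langle\vec r\rangle\rightsquigarrow M\{\vec r/\vec x\},\qquad\pi_b(M_0,M_1)\rightsquigarrow M_b
\end{gather*}
leave $\psi$ unchanged. The constants act as follows.
\begin{itemize}
\item $\op{new}$ reduces to a fresh $r$ in state $|0\rangle$, and $\op{coin}$ to a fresh $r$ in state $|0\rangle$ or $|1\rangle$, each with probability $\frac12$.
\item $U\langle\vec r\rangle$ reduces to $\langle\vec r\rangle$ and applies $U$ to these qubits.
\item $\op{meas}\,r$ measures and removes $r$, and reduces to $\lambda y.\pi_by$ on outcome $b$.
\end{itemize}
Reduction is call-by-name. It takes place in function position, under projections, in the argument of a gate, of $\op{meas}$ or of a pattern abstraction, and in the leftmost component of a tuple that is not yet a variable.

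\subsection{Denotations}
Put $\sem{\Q^m}=\mathcal T_m$ and $\sem{A\lo C}=\mathrm{CB}(\sem A,\sem C)$. Let $\sem{A\with C}$ be the product of $\sem A$ and $\sem C$. Let $\sem{A\to C}$ be the product of copies of $\sem C$ indexed by the unit ball of $\sem A$.

The constants $\op{new}$, $\op{coin}$, $U$ and $\op{meas}$ denote $|0\rangle\langle0|$, $I/2$, $\rho\mapsto U\rho U^\dagger$ and $\rho\mapsto\rho_{00}\pi_0+\rho_{11}\pi_1$. By Section 2.2, the usual interpretation of the rules is well defined. For each assignment of unit-ball elements to $\Gamma$, a judgement $\Gamma;\Delta\vdash M:A$ denotes a complete contraction from the tensor product of $\Delta$ to $\sem A$.

\begin{proposition}
Every computation from a closed term $M:\Q^m$ is finite and ends in a tuple of $m$ distinct variables. The average final density matrix is $\sem M$.
\end{proposition}
\begin{proof}
Substitution preserves typing. Termination is the usual reducibility argument for simple types, with the register ignored and random choices treated as nondeterministic. By induction, a normal term of a configuration is a tuple of variables, a pair, an abstraction or a constant of function type, according to its type.

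Let $[\psi,M]$ denote $\sem M(|\psi\rangle\langle\psi|)$. The four displayed rules preserve this value, by the laws of a monoidal closed category with products. The rules for constants preserve it on average, by definition. Finally, the denotation of a term is linear in each subterm at which reduction may take place.
\end{proof}

\begin{definition}[Programs]
A \emph{program of level $k$} is a closed term $M:\Str[A]\to\Q^m$ with $\op{lev}A\leq k$, together with a map from $\{0,1\}^m$ to $\{\text{yes},\text{no},?\}$. Its answer on $w$ is obtained by running $M\,!\overline w$, measuring the resulting qubits and applying this map. It decides a language
\begin{itemize}
\item with \emph{bounded error} if on every input the answer is correct with probability at least $2/3$;
\item with \emph{zero error} if, in addition, every answer other than $?$ is correct;
\item \emph{exactly} if the answer is correct with probability $1$.
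\end{itemize}
\end{definition}

A measurement-free term cannot discard qubits. So if its result type is $\Q$, its computation creates one qubit and applies a sequence of gates to it.

\section{Standardizing Computations}

We reduce every computation to an arithmetic circuit, in two steps. The first removes linearity and the second removes higher types.

\subsection{From Qubits to Scalars}
For flat $A$, the space $\sem A$ is finite-dimensional and has a standard basis $(e_i)$. It consists of the matrix units for $\Q^m$ and $\lo$, and of the union of the two bases for $\with$. By induction on $A$, all basis vectors and coordinate functionals have norm at most $1$.

Consider the ordinary simply typed $\lambda$-calculus with products over a base type $o$ of scalars. Give it scalar constants and operations $\op{dot}:o^d\times o^d\to o$, intended as $\sum_ia_ib_i$. These extend pointwise to $\op{dot}:o^d\times\sigma^d\to\sigma$ for every type $\sigma$. Translate types by
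\begin{gather*}
(\Q^m)^*=o^{4^m},\qquad(A\with C)^*=A^*\times C^*,\qquad(A\to C)^*=A^*\to C^*,\\
(A\lo C)^*=(C^*)^{\dim\sem A}\text{ if $A$ is flat},\qquad(A\lo C)^*=A^*\to C^*\text{ otherwise.}
\end{gather*}
The order of $A^*$ is $\op{lev}A$. The translation of terms is homomorphic, with these exceptions.
\begin{itemize}
\item For a linear argument of flat type, $(\lambda x.M)^*=((\lambda x.M^*)e_i)_i$ and $(MN)^*=\op{dot}(N^*,M^*)$.
\item A pattern abstraction becomes the list of values of its body as the $x_j$ range over basis vectors. A tuple becomes a Kronecker product.
\item The constant $\op{meas}$ becomes the list, indexed by $|b\rangle\langle b'|$, whose entry is $(\lambda y.\pi_by)^*$ if $b=b'$ and zero otherwise. Every other constant becomes its list of coordinates.
\end{itemize}
In particular, $\overline w^{\,*}$ is the ordinary Church encoding of $w$ at $A^*$.

Call an interpretation of $\op{dot}$ over $\CC$ \emph{admissible} if it returns $\sum_ia_ib_i$ whenever this sum and all the $a_i,b_i$ have modulus at most $1$.

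\begin{lemma}\label{scalars}
If $M:\Q^m$ is closed, then under every admissible interpretation $M^*$ evaluates to the entries of $\sem M$.
\end{lemma}
\begin{proof}
Define a relation $v\lhd s$ between the unit ball of $\sem A$ and the values of type $A^*$.
\begin{itemize}
\item At $\Q^m$, it says that $s$ lists the entries of $v$.
\item At $\with$, it holds componentwise.
\item At $A\lo C$ with $A$ flat, it says that $v(e_i)\lhd s_i$ for all $i$.
\item At other function types, it says that $u\lhd t$ implies $v(u)\lhd s(t)$.
\end{itemize}
At every flat type, $v\lhd s$ means that $s$ lists the coordinates of $v$, which have modulus at most $1$. Induction on types also gives
\begin{equation}\label{comb}
v_i\lhd s_i,\quad|a_i|\leq1,\quad\Big\|\sum_ia_iv_i\Big\|\leq1\quad\Longrightarrow\quad\sum_ia_iv_i\lhd\op{dot}(a,s).
\end{equation}
Indeed, applying an element of the unit ball to an element of the unit ball stays in the unit ball, and the base case is admissibility.

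Now give related values to all the variables of a judgement. Its denotation is a contraction, so the resulting value is in the unit ball. By induction on the derivation, this value is related to the value of $M^*$. Abstractions over flat types use $\|e_i\|\leq1$. Applications to a flat argument use \eqref{comb} and the identity $v(\sum a_ie_i)=\sum a_iv(e_i)$. Tuples multiply numbers of modulus at most $1$. The remaining cases are immediate from the definition of $\lhd$.
\end{proof}

\subsection{From Scalars to Circuits}
The next proof is a version, with sharing, of the classical elimination of one order at the cost of one exponential~\cite{Sch82}.

\begin{theorem}[Standardization]\label{standard}
Fix a program $M$ of level $k$. From $w$ one can compute, in time $\exp_k(\mathrm{poly}(n))$, a circuit made of $\op{dot}$ gates and constants of $M^*$ that outputs the entries of $\sem{M\,!\overline w}$ under every admissible interpretation.
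\end{theorem}
\begin{proof}
By Lemma~\ref{scalars}, it suffices to transform $M^*\overline w$ by $\beta\eta$-conversion. The type $A^*$ is isomorphic to a product $\tau_1\times\cdots\times\tau_h$ of product-free types of order at most $k$. Accordingly, the input splits into $h$ variables $W_1,\ldots,W_h$.

Write each output coordinate of $M^*$ as a product-free, $\eta$-long $\beta$-normal term in these variables. This term does not depend on $w$. The arguments of the $W_l$ have order at most $k+1$, so all its bound variables have order at most $k$.

We convert it into the following grammar, in which every $E$ has type $o$:
\[
E::=c\mid\op{dot}(\vec E)\mid y\,\vec F\mid\op{let}\ y=F\ \op{in}\ E,\qquad F::=\lambda\vec y.E .
\]
Bound variables are renamed as needed. The size of a term counts its nodes and its $\lambda$-bound variables.

\emph{Unfolding the input.} An occurrence of the input has the form $W_l\,\vec F^0\,\vec F^1\,\vec F\,\vec F'$. Here $\vec F^0,\vec F^1$ are the components of the two step functions, $\vec F$ is the initial value, and $\vec F'$ are the arguments of $\tau_l$. Working from the innermost occurrence outwards, replace it by
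\[
\op{let}\ \vec y_0=\vec F\ \op{in}\ \op{let}\ \vec y_1=\vec F^{w_1}\vec y_0\ \op{in}\ \cdots\ \op{let}\ \vec y_n=\vec F^{w_n}\vec y_{n-1}\ \op{in}\ y_{n,l}\,\vec F' .
\]
The applications $\vec F^a\vec y$ are carried out by renaming bound variables. Each replacement multiplies the size by $O(n+1)$, and the nesting depth is constant. We obtain a closed term of polynomial size whose variables have order at most $k$.

\emph{Lowering the order.} Suppose all variables have order at most $j\geq1$. Every abstraction is bound by a $\op{let}$ or is the argument of a variable, so it has order at most $j$. Hence all variables of order $j$ are $\op{let}$-bound.

Remove these bindings, innermost first. For $\op{let}\ y=\lambda\vec z.E'\ \op{in}\ E$, replace each $y\,\vec F$ in $E$ by $\op{let}\ \vec z=\vec F\ \op{in}\ E'$. The variables $\vec z$ have order below $j$. No argument $\vec F$ is copied, so the new size is at most the product of the sizes of $\lambda\vec z.E'$ and $E$. By induction, a term of size $s$ becomes a term of size at most $2^s$, in time $2^{O(s)}$.

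After $k$ rounds every variable has type $o$, and the term is a circuit.
\end{proof}

\section{Expressive Power}

\subsection{Encoding Turing Machines}

\paragraph{Loops.}
Let $\Sigma$ be a flat type, thought of as a $\with$-product of \emph{registers}. A \emph{command} is a term of type $\Sigma\to\Sigma$. Put $\Sigma_0=\Sigma$ and $\Sigma_{j+1}=\Sigma_j\to\Sigma_j$, so that $\Sigma_j$ has level $j$.

Our programs take their input at $A=\Sigma\with\Sigma_k$. From it they recover $\overline w$ both at $\Sigma$ and at $\Sigma_k$, by iterating on one component and leaving a fixed closed term in the other. The first copy runs one command for each letter of $w$. The second gives the Church numeral $n$ at $\Sigma_k$, and hence $(n+c)^c$ for any constant $c$. A numeral $N$ at $\Sigma_{j+1}$, applied to the numeral $2$ at $\Sigma_j$, is the numeral $2^N$ at $\Sigma_j$. So a program of level $k$ can repeat a command
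\[
B=\exp_k((n+c)^c)
\]
times, and, by nesting, any polynomial in $B$ times. If $k\geq1$, it can also iterate a term of type $\Sigma_1\to\Sigma_1$ exactly $\log_2B$ times.

The constant $c$ is always chosen last. All other constants are independent of $c$ and $w$. Since $B\geq c$, we may assume that $B$ is large on every input.

\paragraph{Delay Lines.}
A \emph{delay line} is a queue of $B+1$ bits, initially all zero, which at each step loses its oldest bit and gains a new one. A \emph{line machine} has finitely many delay lines and control bits, the latter also initially zero. At each step, the new bits and the new control bits are fixed Boolean functions of the oldest bits, the control bits and an external symbol. The external symbols are a start marker, the letters of $w$, and then $B^3$ copies of a dummy symbol.

\begin{lemma}\label{line}
For $L\in\TIME{k}$ there is a line machine in which, for all large $c$, a designated control bit ends with value $1$ if and only if $w\in L$.
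\end{lemma}
\begin{proof}
Take a one-tape Turing machine for $L$ that starts on an end marker, never moves to its left, and idles after halting. Choose $c$ so that its running time $t$ satisfies $t+n+3\leq B$. Write configurations as strings, with the state attached to the scanned cell and the blank coded by zeros. Each symbol of the next configuration is a function $\Phi$ of three adjacent symbols.

Put $\ell=B+2$. Let $a_i$ be blank for $i\leq0$, let $a_1\cdots a_{n+1}$ be the initial configuration, and put
\[
a_i=\Phi(a_{i-\ell-1},a_{i-\ell},a_{i-\ell+1})\qquad(i>n+1).
\]
The head never reaches the last two cells of a block of length $\ell$, and never leaves a block to the left. By induction, $a_{j\ell+1}\cdots a_{(j+1)\ell}$ is the $j$-th configuration.

The line machine writes $a_i$ at step $i$, using one line per bit. At that step the lines deliver $a_{i-\ell+1}$. The control remembers the two symbols delivered before, and whether an accepting state has been written. Finally, $B^3\geq(t+1)\ell$.
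\end{proof}

We shall give each state of a line machine an ideal value in the registers, and simulate it approximately with a precision parameter $r=B^4$. The initial state will be exact. For constants $K\geq1$, $\delta_0>0$ and $q<1$, we shall check:
\begin{equation}\label{step}
\text{a step that starts with error $\delta\leq\delta_0$ ends with error at most $K(\delta+q^r)$.}
\end{equation}
By induction, the error after $i$ steps is then at most $(2K)^iq^r$. There are at most $2B^3$ steps, so for large $B$ the error always stays below $\min(\delta_0,1/10)$.

\paragraph{Arithmetic on One Qubit.}
A register now has type $(\Q\lo\Q)\with(\Q\lo\Q)$ and holds a rotation together with its inverse. A \emph{word} is a fixed product of registers, of $H$ and $T$, and of their inverses. Assigning a word to a register is a measurement-free command. We assume for now that $H$ and $T$ are available, and remove this assumption in Section 6.3.

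Put $\op{mul}(V,Y)=VY^{-1}V^{-1}Y$. Since $X$ reverses $\mathbf z$, for $b\in\{0,1\}$ we have
\begin{equation}\label{mul}
\op{mul}(X^bR(\theta),R(\alpha))=R(2b\alpha).
\end{equation}
Represent a bit $b$ by $X^b$. By \eqref{mul}, the words
\begin{gather*}
\op{and}(U,V)=H\,\op{mul}(U,\op{mul}(V,T))\,H^{-1},\\
\op{or}(U,V)=UV\op{and}(U,V),\qquad\op{not}(U)=XU
\end{gather*}
compute the Boolean connectives on such rotations. To turn an approximate bit into an accurate one, we use
\[
\op{up}(U)=\op{mul}(U,T)\,U,\qquad\op{down}(U)=X\op{up}(XU)\,(X\op{up}(X))^{-1}.
\]
The command $\op{clean}_r$ performs $U:=\op{up}(\op{down}(U))$ $r$ times and returns $H\op{mul}(U,S)H^{-1}$.

\begin{lemma}[Cleaning]\label{clean}
Let $\kappa=2-\sqrt2$. There is $\eta>0$ such that:
\begin{enumerate}
\item if $|p(U)-b|\leq\eta$ with $b\in\{0,1\}$, then $\op{clean}_r(U)$ is within $2\pi\,2^{-r/2}$ of $X^b$;
\item $\op{up}$ never decreases $p$, and multiplies it by at least $1+\kappa\eta$ if $p\leq1-\eta$.
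\end{enumerate}
\end{lemma}
\begin{proof}
Let $\omega=e^{i\pi/4}$, $\psi=U|0\rangle$ and $p=p(U)$. Up to phase, $UT^{-1}U^{-1}=I+(\omega-1)|\psi\rangle\langle\psi|$. Also $\langle\psi|T|\psi\rangle=1+(\omega-1)p$. So, up to phase,
\[
\langle0|\op{up}(U)|0\rangle=\langle0|\psi\rangle\big(\omega+(\omega-1)^2p\big)=\omega\langle0|\psi\rangle(1-\kappa p).
\]
Hence $\op{up}$ acts on $p$ as $f(p)=1-(1-p)(1-\kappa p)^2$. Since $f(p)-p\geq\kappa p(1-p)$, claim 2 follows.

The factor $X\op{up}(X)$ is a rotation about $\mathbf z$, so $\op{down}$ acts on $p$ as $1-f(1-p)$. The composite of the two maps fixes $0$ and $1$. At both points its derivative is
\[
f'(0)f'(1)=(1+2\kappa)(1-\kappa)^2<0.38 .
\]
For small $\eta$, it therefore halves $|p-b|$ whenever $|p-b|\leq\eta$. After $r$ rounds, $U$ is within $\pi2^{-r/2}$ of some $X^bR(\theta)$. Claim 1 now follows from \eqref{mul}, since $\op{mul}(U,S)$ is $2$-Lipschitz in $U$.
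\end{proof}

Writing into a long register requires very small rotations about $\mathbf z$ with known ratios between their angles.

\begin{lemma}[Small Rotations]\label{small}
For arbitrarily large integers $\beta$ there is a word $\varphi$ with the following property. There are arbitrarily small $\gamma>0$, each with some $U_0\in\langle H,T\rangle$, such that
\[
\varphi^j(U_0)=\exp\big(\gamma\beta^{-j}\mathbf z+O(\beta^{-2j})\big)\qquad\text{for all }j\geq0 .
\]
\end{lemma}
\begin{proof}
Write $\chi(g)=\mathbf z\cdot g\mathbf z$. Then $\chi(HTH)=2^{-1/2}$. Moreover $\chi(gSg^{-1})=\chi(g)^2$, because $gSg^{-1}$ is a quarter-turn about $g\mathbf z$. So for arbitrarily large powers of two $\beta$, some $g\in\langle H,T\rangle$ has $4\chi(g)=1/\beta$.

Let $\Pi$ be the orthogonal projection onto $\mathbf z$. The word $D(U)=UZUZ^{-1}$ fixes $I$ and has derivative $2\Pi$ there. Therefore $\varphi(U)=D(gD(U)g^{-1})$ has derivative $4\Pi g\Pi=\Pi/\beta$.

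Put $v_j=\beta^j\log\varphi^j(U_0)$. By Taylor's theorem there is $K$ such that, as long as $v_j$ is small,
\[
|v_{j+1}-\Pi v_j|\leq K\beta^{-j}|v_j|^2 .
\]
By density, choose $U_0$ so that $\rho=|v_0|$ is positive and as small as desired, with $32K\rho\leq1$ and $\mathbf z\cdot v_0\geq\rho/2$. Summing the inequality gives $|v_j|\leq2\rho$ by induction. It follows that $v_j=\gamma\mathbf z+O(\beta^{-j})$, where $|\gamma-\mathbf z\cdot v_0|\leq8K\rho^2$. Thus $\rho/4\leq\gamma\leq2\rho$.
\end{proof}

\begin{proposition}\label{bounded}
For $L\in\TIME{k}$, a measurement-free program of level $k$ over $H,T$ can compute a register within $1/10$ of $X$ if $w\in L$, and within $1/10$ of $I$ otherwise.
\end{proposition}
\begin{proof}
We simulate the machine of Lemma~\ref{line}. Choose $\beta$ and then $\gamma$ in Lemma~\ref{small} so that
\[
\gamma+(\pi+\gamma)/(\beta-1)\leq\eta .
\]
Let $\mu$ be an integer with $|2\gamma\mu-\pi|\leq\gamma$.

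The program first computes
\[
E_0=\varphi^r(U_0)^{\beta^r},\qquad E_1=\varphi^{B+r}(U_0)^{\beta^r},
\]
obtaining each power by $r$ assignments $U:=U^\beta$. By Lemma~\ref{small}, these are within $O(\beta^{-r})$ of $R(\gamma)$ and $R(\gamma\beta^{-B})$.

The ideal value of a control bit $b$ is $X^b$. The ideal value of a line holding $b_0,\ldots,b_B$, oldest first, is
\[
Y=R\Big(2\gamma\sum_{j=0}^Bb_j\beta^{-j}\Big).
\]
Initially all these registers equal $I$. A step has three parts.
\begin{enumerate}
\item \emph{Read} $V=\op{clean}_r(HY^\mu H^{-1})$ from each line. For the ideal $Y$, the argument is a rotation about the first axis by an angle within $\eta$ of $\pi b_0$. If $Y$ has error at most $\delta_0=\eta/\mu$, the argument is within $2\eta$ of $X^{b_0}$. By Lemma~\ref{clean}, $V$ is within $2\pi2^{-r/2}$ of $X^{b_0}$.
\item \emph{Compute} the new control bits, and the new bit $V'$ of each line, by Boolean words.
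\item \emph{Shift} each line by $Y:=\big(Y\,\op{mul}(V,E_0)^{-1}\big)^\beta\,\op{mul}(V',E_1)$.
\end{enumerate}
By \eqref{mul}, on ideal values the last assignment removes $b_0$, moves the other bits forward and appends the new bit. Parts 2 and 3 are fixed words, so their Lipschitz constants do not depend on $B$. This proves \eqref{step} with $q=2^{-1/2}$.
\end{proof}

\subsection{Computing with Zero Error}
The simulation above may err. We now arrange that a false statement is always represented by exactly $I$. The following identities hold in any group, whatever elements are substituted for $H$ and $T$:
\begin{equation}\label{formal}
\op{and}(I,V)=\op{and}(U,I)=\op{or}(I,I)=\op{up}(I)=\op{down}(I)=\op{clean}_r(I)=I .
\end{equation}

Choose $\delta_1\leq1/10$ so that $\op{and}$ and $\op{or}$, on arguments within $\delta_1$ of bits, return a value within $2\eta$ of the correct bit. A \emph{signal} for a statement is a register that equals $I$ if the statement is false, and is within $\delta_1$ of $X$ if it is true.

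Follow each $\op{and}$ and each $\op{or}$ by $\op{clean}_B$. By Lemma~\ref{clean} and \eqref{formal}, signals are then closed under conjunction and disjunction. Using loops, they are also closed under conjunctions and disjunctions of polynomially many (in $B$) terms. They are not closed under negation.

Put $W=\varphi^B(U_0)$, with the data of the previous proof, and represent an integer $m$ by $W^m$. Words add and subtract such integers exactly.

\begin{lemma}[Zero Tests]\label{test}
From $W^m$ with $|m|\leq2B$, a command computes signals for $m\neq0$ and for $m=0$.
\end{lemma}
\begin{proof}
We first treat $m\neq0$ in the larger range $|m|\leq4B$. Take $U=HW^mH^{-1}$, apply $\op{up}$ $B^2$ times, and then apply $\op{clean}_B$. If $m=0$, the result is $I$ by \eqref{formal}.

Otherwise, by Lemma~\ref{small} and for large $B$, the angle of $W^m$ lies between $\gamma\beta^{-B}/2$ and $1$, and its axis is within $\pi/4$ of the third axis. Hence $p(U)=\Omega(\beta^{-2B})$. By Lemma~\ref{clean}, $O(B)$ applications of $\op{up}$ bring $p$ to at least $1-\eta$, where it stays. The cleaned result is then within $\delta_1$ of $X$.

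For the other signal, note that when $|m|\leq2B$,
\[
m=0\iff\bigwedge_{j=1}^{2B}(m+j\neq0\ \wedge\ m-j\neq0).\qedhere
\]
\end{proof}

\begin{proposition}\label{zero}
Let $k\geq1$ and $L\in\SPACE{(k-1)}$. A measurement-free program of level $k$ over $H,T$ can compute signals for $w\in L$ and for $w\notin L$. At level $0$, the same holds for the language of strings with as many $0$s as $1$s. In both cases, the signal for the false statement remains exactly $I$ if $H$ and $T$ are replaced by arbitrary rotations.
\end{proposition}
\begin{proof}
At level $0$, one pass over $w$ computes $W^m$, where $m$ is the difference of the two counts. Then Lemma~\ref{test} applies.

Let $k\geq1$. Coding tapes as integers, a Turing machine using space $s$ is simulated by a counter machine whose counters stay below $2^{O(s+n)}$~\cite{FMR68}. Its instructions are increment, decrement and zero test. It starts with the integer whose binary expansion is $1w$, and it has one accepting and one rejecting configuration.

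For large $c$, its configurations, including the control state, are tuples in $\{0,\ldots,B-1\}^\nu$ for a constant $\nu$. The initial tuple is computed exactly, by the assignments $U:=U^2W^{w_i}$ starting from $U=W$.

Let $\op{Reach}_j(\vec x,\vec y)$ say that the machine goes from $\vec x$ to $\vec y$ in at most $2^j$ steps, within this range. The relation $\op{Reach}_0$ is a fixed Boolean combination of equations $m=0$, where each $m$ is a coordinate or a difference of two coordinates, plus a constant. So $|m|\leq2B$. After pushing negations to the atoms, Lemma~\ref{test} gives a command computing a signal for $\op{Reach}_0$. As in Savitch's theorem~\cite{Sav70},
\[
\op{Reach}_{j+1}(\vec x,\vec y)\iff\bigvee_{\vec z}\big(\op{Reach}_j(\vec x,\vec z)\wedge\op{Reach}_j(\vec z,\vec y)\big).
\]
The right-hand side is a fixed term of type $\Sigma_1\to\Sigma_1$. It receives the command for $\op{Reach}_j$, loops over $\vec z$, calls the command on two modified copies of the current state, and combines the two signals. Iterating it $\nu\log_2B$ times gives a signal for reachability. We apply this to the accepting and to the rejecting configuration.

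For the last claim, an integer register holds a formal power of $W$, so it equals $I$ when the integer is zero, whatever the value of $W$. All other false signals come from \eqref{formal}.
\end{proof}

\subsection{Arbitrary Universal Gate Sets}
A program over any universal gate set can manufacture $H$ and $T$, up to a change of basis, with a constant number of registers.

\begin{lemma}[Calibration]\label{calibrate}
Let $\G$ be universal. There are a rotation $g$ with $d(g,I)\leq1/20$, initial values for two registers, and a command, all but $g$ built from $\G$, such that $r$ repetitions of the command leave the registers within $O(2^{-r})$ of $gHg^{-1}$ and $gTg^{-1}$.
\end{lemma}
\begin{proof}
Let $\mathcal O\subseteq\SO^2$ be the set of simultaneous conjugates of $(H,T)$. The map
\[
\rho(x,y)=(x^2,\ y^8,\ (xy^2)^3)
\]
equals $(I,I,I)$ on $\mathcal O$. We first show that it cuts out $\mathcal O$ to first order.

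Near $(H,T)$, a pair $(x,y)$ is determined up to conjugation by its two angles $\alpha,\alpha'$ and the inner product $t$ of its axes. Their values at $(H,T)$ are $\pi$, $\pi/4$ and $2^{-1/2}$. Multiplying quaternions, the angle $\alpha''$ of $xy^2$ satisfies
\[
\cos(\alpha''/2)=\cos(\alpha/2)\cos\alpha'-t\sin(\alpha/2)\sin\alpha' .
\]
At $(H,T)$ this gives $\alpha''=4\pi/3$, and the derivative in $t$ is nonzero. So
\[
b=(\alpha-\pi,\ \alpha'-\pi/4,\ \alpha''-4\pi/3)
\]
is a system of coordinates transverse to $\mathcal O$. The components of $\rho$ are rotations by $2b_1$, $8b_2$ and $3b_3$. Hence the kernel of $d\rho$ at $(H,T)$ is the tangent space of $\mathcal O$. Identify tangent spaces by right translation, and choose a linear $\Lambda:\RR^9\to\RR^6$ such that $\Lambda\,d\rho$ is a projection with that same kernel.

Next we approximate $\Lambda$ by words. A product of factors $hU^{\pm1}h^{-1}$, with each $h$ generated by $\G$, fixes $I$. Its derivative there is $\sum\pm h$. These sums are dense in the $3\times3$ real matrices. Indeed, their closure is a closed additive group containing the connected set $\SO$. Its identity component is a vector space containing all differences of rotations, and these differences span all matrices. So some pair of words $\psi:\SO^3\to\SO^2$ over $\G$ maps the identity to the identity and has derivative as close to $\Lambda$ as we wish.

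The command is $(x,y):=\psi(\rho(x,y))^{-1}\cdot(x,y)$. It fixes $\mathcal O$ pointwise. Its derivative at $(H,T)$ is close to $I-\Lambda\,d\rho$, which projects onto the tangent space of $\mathcal O$. In a neighbourhood of $(H,T)$, it therefore at least halves $|b|$ and moves the point by $O(|b|)$. Start from a pair generated by $\G$ and close enough to $(H,T)$. The iterates stay in this neighbourhood and converge at rate $O(2^{-r})$ to a point of $\mathcal O$ as close to $(H,T)$ as required.
\end{proof}

\begin{theorem}\label{lower}
Let $\G$ be universal. Measurement-free programs of level $k$ decide every language in $\TIME{k}$ with bounded error, using one qubit. With zero error and two qubits, they decide every language in $\SPACE{(k-1)}$ if $k\geq1$, and a nonregular language if $k=0$.
\end{theorem}
\begin{proof}
Take the program of Proposition~\ref{bounded} or~\ref{zero}. With its loops and calls unfolded, it evaluates a sequence of $s$ words, drawn from a fixed finite set. Here $s=B^{O(1)}$, except in the reachability program, where $k\geq1$ and $s=B^{O(\log B)}$. In all cases $s\leq\exp_k(\mathrm{poly}(n))$. Changing the constants by $\varepsilon$ changes each result by at most $K^s\varepsilon$, for some constant $K$.

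First run the command of Lemma~\ref{calibrate} $\exp_k((n+c')^{c'})$ times, with $c'$ large, and then use its two registers in place of $H$ and $T$. Each result is within $1/10$ of the conjugate by $g$ of the original result. Conjugation by $g$ moves a rotation by at most $1/10$. So a result that was within $1/10$ of $X^b$ is now within $3/10$ of $X^b$. Applied to $\op{new}$, it yields outcome $b$ with probability at least $17/20$. This proves the first claim.

For zero error, apply the signals for $w\in L$ and $w\notin L$ to two new qubits. Answer yes on $10$, no on $01$, and $?$ otherwise. The false signal is still exactly $I$, by Proposition~\ref{zero}. So a wrong answer has probability $0$.
\end{proof}

\subsection{From the Calculus to Machines}
The converse bounds hold for all programs, including those with entangling gates, measurements and coins. Let $a(w)$ be the probability that a given program answers yes. It is a sum of diagonal entries of $\sem{M\,!\overline w}$.

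\begin{theorem}\label{upper}
A language decided with bounded error by a program of level $k$ is in $\TIME{k}$.
\end{theorem}
\begin{proof}
Compute the circuit of Theorem~\ref{standard}, and let $s$ be its size. Interpret $\op{dot}$ as $\sum a_ib_i$, followed by truncation of the real and imaginary parts to $[-1,1]$. This interpretation is admissible, so the circuit computes the right matrix.

All wires carry numbers in a fixed square, on which every gate has a Lipschitz constant depending only on the program. Rounding each constant and each gate to $\ell$ bits thus causes a total error of $2^{O(s)-\ell}$. With $\ell=O(s)$, we obtain $a(w)$ within $1/10$, in time polynomial in $s$.
\end{proof}

The next argument combines evaluation in a finite model~\cite{HK96} with reduction of amplitudes modulo a prime (see, e.g.,~\cite{dB14}).

\begin{lemma}\label{finite}
Let $\mathcal R\subseteq\CC$ be a semiring containing the constants of $M^*$, and let $h$ be a homomorphism from $\mathcal R$ to a finite semiring $\mathcal F$. Then $w\mapsto h(a(w))$ is computed by a finite automaton.
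\end{lemma}
\begin{proof}
By Lemma~\ref{scalars}, $a(w)$ is the value of a fixed scalar term applied to $\overline w$, with $\op{dot}$ interpreted exactly. Interpret the same term in the full type hierarchy over $\mathcal F$, with each constant replaced by its image under $h$. The logical relation generated by the graph of $h$ shows that its value is $h(a(w))$.

In this model $\Str[A^*]$ is a finite set. The value of $\overline{wb}$ is determined by the value of $\overline w$ and the letter $b$. These values are the states of the automaton.
\end{proof}

\begin{theorem}\label{exact}
If a program decides $L$ with bounded error and $a(w)$ takes only finitely many values, then $L$ is regular. For every gate set and every level, the languages decided exactly are the regular ones.
\end{theorem}
\begin{proof}
Let $\mathcal R$ be the ring generated by the constants of $M^*$ and the inverses of the nonzero differences between values of $a$. It is a nonzero finitely generated ring. Its quotient by a maximal ideal is therefore a finite field, and the quotient map keeps the values of $a$ distinct. By Lemma~\ref{finite}, $L=\{w:a(w)\geq2/3\}$ is regular. This covers exact programs, for which $a(w)\in\{0,1\}$.

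Conversely, let $L$ be regular, and take a deterministic automaton for its reversal, with transition function $\delta$. Keep one register $t_q:\Q$ for each state $q$. Initially it is $X\,\op{new}$ if $q$ is accepting, and $\op{new}$ otherwise. On letter $b$, simultaneously set $t_q:=t_{\delta(q,b)}$. Return the register of the initial state. This is an exact classical program of level $0$.
\end{proof}

Classical programs have $a(w)\in\{0,1\}$, so Theorem~\ref{exact} gives the first row of the table. Theorems~\ref{lower}, \ref{upper} and~\ref{exact} give the last row.

\begin{corollary}
Over any universal gate set, with or without measurement, programs of level $k$ decide exactly $\TIME{k}$ with bounded error. Programs of arbitrary level decide exactly $\mathrm{ELEMENTARY}$ with zero error.
\end{corollary}

By the time hierarchy theorem, each level is strictly stronger than the one below it for bounded error.

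\section{On Measurement and Coins}

In~\cite{DMZ07}, measurement is left out on the expectation that it would not change expressive power. The corollary confirms this for simple types and universal gates. It remains to compare qubits with coins.

\begin{theorem}\label{coins}
Probabilistic programs of level $k$ decide exactly the regular languages with zero error, and exactly $\TIME{k}$ with bounded error.
\end{theorem}
\begin{proof}
\emph{Zero error.} All constants of $M^*$ are nonnegative reals. Apply Lemma~\ref{finite} to the homomorphism from $\RR_{\geq0}$ to the Boolean semiring that tests positivity. It shows that $L=\{w:a(w)>0\}$ is regular. The converse was proved in Theorem~\ref{exact}.

\emph{Bounded error.} By Theorem~\ref{upper}, it suffices to simulate the machine of Lemma~\ref{line}. Registers now have type $\Q$. A register is a random bit, and its \emph{value} is $\xi=\Pr[0]-\Pr[1]$. Each use of a register draws an independent sample. With $\op{meas}$, we can apply any Boolean function to samples and coins. This gives the constants $0$ and $1$, the operations $-\xi$, $\xi\xi'$ and $(\xi+\xi')/2$, and the Boolean connectives on the values $\pm1$. We need two loops.

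The first computes a sign. The majority of three samples has value $(3\xi-\xi^3)/2$, and
\[
1-(3\xi-\xi^3)/2=(1-\xi)\big(1-\xi(1+\xi)/2\big).
\]
So for $|\xi|\geq1/24$, iterating the majority converges to the sign of $\xi$ at a fixed geometric rate.

The second doubles a value $\xi$ with $|\xi|\leq1/4$; it is an approximate form of the doubling problem studied in~\cite{NP05}. Start from a register with value $\zeta=0$, and update it as follows. Draw two samples from it. If they agree, return their common outcome. Otherwise return a sample with value $(\xi-\zeta/2)/2$. The new value is
\[
\zeta+(1-\zeta^2)(2\xi-\zeta)/8 .
\]
So $\zeta$ stays between $0$ and $2\xi$, and each round multiplies $|2\xi-\zeta|$ by at most $29/32$.

The ideal value of a bit $b$ is $(-1)^b$. The ideal value of a line with bits $b_0,\ldots,b_B$ is
\[
Y=\frac18\sum_{j=0}^B\sigma_j4^{-j},\qquad\sigma_j=(-1)^{b_j}.
\]
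The initial value comes exactly from $B+1$ rounds of $Y:=1/8+Y/4$, starting at $0$. The value $4^{-B}$ is also computed exactly by a loop.

We have $1/12\leq|Y|\leq1/6$, and $Y$ has sign $\sigma_0$. So $r$ rounds of the first loop read the oldest bit. If the new bit has value $\sigma'$, the next ideal value $Y'$ satisfies
\[
\frac{Y'}{16}=\frac12\Big(\frac12\Big(Y-\frac{\sigma_0}8\Big)+\frac{\sigma'4^{-B}}{64}\Big).
\]
The right-hand side uses only the basic operations. Four doublings, of $r$ rounds each, then give $Y'$. Their ideal arguments have modulus at most $1/12$. Outside the loops we use only fixed polynomials on $[-1,1]$, which are Lipschitz. Hence \eqref{step} holds for small $\delta_0$ and large $B$. The program returns the designated control bit.
\end{proof}

For non-universal gates, measurement can change expressive power completely. A measurement-free program over Clifford gates outputs one of the finitely many stabilizer states on $m$ qubits. By Theorem~\ref{exact}, it decides a regular language, even with bounded error. With measurement, $\op{coin}$ is definable from $H$, and level $k$ reaches $\TIME{k}$.

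\section{Conclusion and Further Work}
We have shown that the level of a simple type determines the bounded-error power of quantum programs, from P upwards, and that a single qubit attains it. The error mode matters as much as the gates. Exact programs remain finite-state, zero-error programs escape from the regular languages only if they are quantum, and bounded-error programs escape with coins alone.

These are statements about definable languages. The polynomial bound at level $0$ comes from evaluating denotations, and the reduction sequences themselves may be exponentially long.

Two questions remain. Our measurement is call-by-name, so a reusable term repeats its measurements at each use. A call-by-value calculus could store a random outcome in a reusable value without raising the level, and its hierarchy may differ. The other question concerns the gap in our table: is $\mathcal Z_k$ equal to $\SPACE{(k-1)}$, to $\TIME{k}$, or to neither?

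\end{document}
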